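\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{{\bf a}}
\newcommand{\N}{{\cal N}}
\newcommand{\E}{{\cal E}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{\bf The exact barrier and the one-loop rate of sphaleron transitions in the Einstein universe for an arbitrary gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Thermal transitions between the topological vacua of a gauge field on $R\times S^3$ are studied for any compact simple gauge group, with massless vector-like fermions and conformal scalars. The minimum of the energy at fixed Chern--Simons number is found exactly, without any symmetry assumption. This proves that the cosmological sphaleron is the unique lowest pass between neighboring vacua, and it fixes the semiclassical exponent at every temperature. The one-loop sphaleron rate is then obtained in closed form, with the Gauss law imposed exactly. For pure $SU(2)$ theory the result corrects the known formula, and the high temperature prefactor changes from $\beta^{3}$ to $\beta^{-3/2}$.
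\end{abstract}

\section{Introduction}

A non-Abelian gauge theory has a sequence of vacua labelled by the Chern--Simons number \cite{JR}. At finite temperature the field passes between them over a barrier whose lowest pass is the sphaleron \cite{Manton}, and these transitions change the fermion number \cite{KRS}. To find their rate one must locate the lowest pass among all field configurations and evaluate the fluctuations around it. In the electroweak theory the first problem is treated within a symmetric ansatz, and the second numerically \cite{Carson}.

In the static Einstein universe the pure gauge field has an explicitly known sphaleron \cite{Hosotani,Baal,GS}. Volkov \cite{V} diagonalized its fluctuation operators for $SU(2)$ and derived a closed one-loop expression for the rate. The solution has since been interpreted as an unstable D-particle \cite{DGI}, and the fluctuations around its time-dependent relatives have been analyzed \cite{KLP}. Avramidi and Collopy \cite{AC} computed the gluon and ghost heat kernels of covariantly constant fields on $S^1\times S^3$ for general isospin. We know of no later calculation of the rate itself.

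Three matters remain unsettled. First, it was assumed in \cite{V} that the symmetric solution is the lowest pass and that no other path competes with it. The minimization of the energy at fixed Chern--Simons number has been carried out only for spherically symmetric fields \cite{OCS}. Second, the calculation covers only $SU(2)$ without matter. Third, it evaluates the vacuum determinants at trivial holonomy around the thermal circle. The later work of Sundborg and of Aharony et al.\ \cite{Sundborg} shows that on $S^3$ the determinants have to be integrated over the holonomy.

This paper settles all three. We prove a sharp lower bound on the energy of an arbitrary gauge field in terms of its Chern--Simons number. The local estimates follow the gap theorems of Bourguignon and Lawson and of Gursky, Kelleher and Streets \cite{gap}, which concern solutions of the Yang--Mills equations. We extend them to constrained critical points and then pass to arbitrary fields, in the way isoperimetric inequalities are deduced from mean curvature bounds \cite{Kleiner}. (For sharp inequalities involving the Abelian Chern--Simons functional see \cite{Zhang}.) We then compute the one-loop rate for every simple group, matter included, using the angular momentum method and the zeta function scheme of \cite{Hosotani,V}.

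The principal results are the bound (\ref{bound}), the exponent (\ref{expo}), the rate (\ref{rate}) and its limit (\ref{hot}). The bound is a theorem, proved in Sec.~2. The rest is derived within the semiclassical theory of Langer and Affleck \cite{Langer}, which Sec.~3 applies to the present problem. Sec.~4 treats the Gauss law, Sec.~5 the spectra, and Sec.~6 the rate and its limits. Sec.~7 discusses the range of validity, and the zeta function formulae are derived in the Appendix.

We put $\hbar=c=k_B=1$ and measure lengths in units of the radius $\A$ of $S^3$. Thus $1/\beta$ is the conformal temperature, and rates refer to conformal time.

\section{The sphaleron on $S^3$ and the shape of the barrier}

Let $G$ be compact, simple and simply connected, with dual Coxeter number $\hv$. We take the elements of its Lie algebra to be Hermitian and write $X\times Y=-i[X,Y]$. Let $T_a$ generate the $SU(2)$ subgroup of a long root, $T_a\times T_b=\varepsilon_{abc}T_c$, and normalize the invariant product by $T_a\cdot T_b=\delta_{ab}$. Long roots then have unit length. Conjugating $X$ into a Cartan subalgebra, one sees that
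\be\label{comm}
|X\times Y|\le |X||Y|.
\ee
For nonzero $X,Y$, equality holds only if they are orthogonal elements of a long root $su(2)$. All such subalgebras are conjugate.

Let $e_a$ be the orthonormal left invariant frame on $S^3$, with $[e_a,e_b]=2\varepsilon_{abc}e_c$ and dual forms $\omega^a$. For $A=A_a\omega^a$ put $D_a=e_a-iA_a$ and $P_a=iD_a$. The magnetic field $B_a$ is given by
\be\label{PP}
[P_a,P_b]=i\varepsilon_{abc}(2P_c+B_c).
\ee
With $\av{\cdot}$ denoting the average over $S^3$, the energy and the Chern--Simons number are defined by
\be\label{EN}
E[A]=\frac{\pi^2}{g^2}\av{|B|^2},\qquad
\delta\N=-\frac14\av{B_a\cdot\delta A_a},\quad \N[0]=0 .
\ee
Gauge transformations shift $\N$ by integers. The symmetric path between two vacua is
\be\label{path}
A[h]=(1+h)T_a\omega^a,\qquad B_a=(h^2-1)T_a,\qquad -1\le h\le1 .
\ee
Along it $\N=(2+3h-h^3)/4$ and $E=E_s(1-h^2)^2$, where $E_s=3\pi^2/g^2$. The sphaleron is $A[0]$.

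We shall prove that no configuration lies below this path. {\it For every gauge field of Sobolev class $W^{1,2}$ and every $h\in[-1,1]$,}
\be\label{bound}
\N[A]\equiv\frac{2+3h-h^3}{4}\pmod 1\quad\Longrightarrow\quad
E[A]\ge\frac{3\pi^2}{g^2}(1-h^2)^2 .
\ee
{\it For $h=0$, equality holds only if $A$ is gauge equivalent to $A[0]$.}

We need one operator identity. On vector fields let $(S_a)_{bc}=-i\varepsilon_{abc}$. The full covariant derivative is $i\nabla_a=P_a+S_a$, and the covariant curl is $\curl=-(\vec S\cdot\vec P+2)$. From $((\vec S\cdot\vec P)^2)_{bc}=\vec P^2\delta_{bc}-P_cP_b$ and (\ref{PP}) one obtains
\be\label{weitz}
\curl^2-{\rm grad\,div}=(\vec P+\vec S)^2+2-\vec S\cdot\vec B ,
\ee
where $B_a$ acts by commutation. We also introduce
\[
w=\tfrac13|B|^2,\qquad q=\av{w}^{1/2}=(E/E_s)^{1/2}.
\]

{\it Constrained critical points.} Suppose that $A$ is smooth, $q>0$, and
\be\label{EL}
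\curl B=\lambda B
\ee
with a constant $\lambda$. We claim that
\be\label{gapineq}
q\ge p\equiv 1-\lambda^2/4 ,
\ee
with equality only if $w$ is constant.

By (\ref{EL}) and the Bianchi identity ${\rm div}\,B=0$,
\[
\nabla_aB_b=Q_{ab}+\tfrac12\lambda\,\varepsilon_{abc}B_c ,
\]
where $Q_{ab}$ is symmetric and traceless. Hence $|\nabla B|^2=|Q|^2+\frac12\lambda^2|B|^2$. Applying (\ref{weitz}) to $B$ and multiplying by $B$ gives
\be\label{boch}
\tfrac12\Delta w=\tfrac13|Q|^2+2pw+2B_1\cdot(B_2\times B_3).
\ee
By (\ref{comm}) the triple product is at least $-|B_1||B_2||B_3|\ge-w^{3/2}$.

The antisymmetric part of $\nabla B$ drops out of $\nabla w$, because $B_b\cdot B_c$ is symmetric. Thus $3\nabla_aw=2Q_{ab}\cdot B_b$. The square of any eigenvalue of a symmetric traceless $3\times3$ matrix is at most $2/3$ of the sum of the three squares. Applying this to each Lie algebra component of $Q$, we find $9|\nabla w|^2\le8w|Q|^2$. For $v=(w+\epsilon)^{1/4}$ with $\epsilon>0$, Eq.~(\ref{boch}) therefore implies
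\[
\Delta v=\frac1{4v^3}\Big(\Delta w-\frac34\,\frac{|\nabla w|^2}{w+\epsilon}\Big)\ge\frac{pw-w^{3/2}}{v^3},
\]
so that $\av{|\nabla v|^2}\le\av{(w^{3/2}-pw)/v^2}$.

We insert this into the sharp Sobolev inequality on the unit $S^3$ \cite{Sob},
\[
\av{v^4}^{1/2}\le\av{v^2}+\tfrac23\av{|\nabla v|^2},
\]
and let $\epsilon\to0$. The result is $\frac32(q-\av{\sqrt w})\le q^2-p\av{\sqrt w}$, or
\[
\big(\tfrac32-p\big)\big(q-\av{\sqrt w}\big)\le q\,(q-p).
\]
Since $p\le1$, the left hand side is nonnegative, and it vanishes only for constant $w$. This proves (\ref{gapineq}).

{\it Arbitrary fields.} Let $\nu[A]\in[0,\frac12]$ be the distance from $\N[A]$ to the nearest integer. For $0\le q\le1$ define
\[
f(q)=\frac{2-3s+s^3}{4},\qquad s=\sqrt{1-q},\qquad f'(q)=\frac{3q}{8s}.
\]
This function increases from $0$ to $\frac12$, and (\ref{bound}) says that $\nu\le f(q)$ whenever $q\le1$. Suppose that this fails. Then for some $\theta\in(0,1)$ the functional $\Phi=\theta\nu-f(q)$ has a positive supremum on the set $q\le1$.

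The supremum is attained. By Uhlenbeck's theorem \cite{Uhl}, a sequence of bounded energy on a compact three-manifold has a subsequence that converges weakly in $W^{1,2}$ after gauge transformations. The convergence is strong in $L^4$, so $\nu$ converges and $q$ is lower semicontinuous.

At a maximum we have $q<1$, since $f(1)=\frac12$. We also have $q>0$, since a flat field on $S^3$ is pure gauge and has $\nu=0$. All small variations are therefore allowed. The change of $\nu$ is bounded by that of $\N$, so variations of both signs give
\be\label{var}
|\delta f|\le\theta\,|\delta\N| ,\qquad
\delta f=\frac{3}{16s}\,\delta(q^2)=\frac1{8s}\av{(\curl B)_a\cdot\delta A_a}.
\ee
The linear functional $\delta f$ vanishes on the kernel of $\delta\N$ and is thus proportional to it. This is Eq.~(\ref{EL}) in weak form, with $\delta f=-(\lambda/2s)\,\delta\N$.

The solution is smooth up to gauge. In a local Coulomb gauge \cite{Uhl} the equation expresses $\Delta A$ through $A\nabla A$, $A^3$ and lower terms, which lie in $L^{3/2}$. Hence $A\in W^{2,3/2}\subset W^{1,3}$, then $A\in W^{2,r}$ for all $r<3$, and the usual iteration applies.

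Now (\ref{var}) gives $|\lambda|\le2\theta s<2s$, whereas (\ref{gapineq}) gives $|\lambda|\ge2s$. This contradiction proves (\ref{bound}).

{\it The case of equality.} Let $\nu=\frac12$ and $q=1$. If some variation $A+t\,\delta A$ lowered $q$ to first order, $f(q)$ would decrease like $\sqrt t$ and $\nu$ at most like $t$, contrary to (\ref{bound}). Hence (\ref{EL}) holds with $\lambda=0$. Then (\ref{gapineq}) is an equality and $w=1$. Eq.~(\ref{boch}) now forces $\nabla B=0$ and $B_1\cdot(B_2\times B_3)=-1$, so $t_a=-B_a$ is a standard basis of a long root $su(2)$ at each point.

The field $A+B$ has the magnetic field
\[
B_c+(\curl B)_c+\tfrac12\varepsilon_{cab}B_a\times B_b=0 ,
\]
and can be gauged to zero. In that gauge $A_a=t_a$, and the equation $(P_a+S_a)t=0$ reduces to $e_at_b=0$. A constant rotation then takes $t_a$ to $T_a$, which completes the proof.

Every path between neighboring vacua crosses a surface of half-integer $\N$. The minimax energy is therefore exactly $E_s$, and the sphaleron is the only lowest point of that surface.

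The bound also has a flat space form. Under stereographic projection with scale $\rho$, the energy on $S^3$ becomes $(1/2g^2)\int|B|^2(\rho^2+r^2)(2\rho)^{-1}d^3x$. If $\rho$ is the root mean square radius of the energy density, this equals $\rho E_{\rm flat}$. Hence $E_{\rm flat}\ge3\pi^2(1-h^2)^2/g^2\rho$ for all fields that extend to $S^3$. The curve found in \cite{OCS} within the spherical ansatz is thus the absolute minimum.

\section{The transition rate in the semiclassical approximation}

We now add massless Weyl fermions and conformally coupled real scalars, in real representations of $G$. This includes Dirac fermions in any representation, gauginos, and an even number of $SU(2)$ doublets. Yukawa and quartic couplings are taken to be $O(g)$ and $O(g^2)$, with a nonnegative potential. A nonzero scalar field raises the energy, so the barrier is unchanged.

The rate behaves as $e^{-{\cal S}(\beta)}$ for $g\to0$, where \cite{Langer}
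\be\label{Smin}
{\cal S}(\beta)=\min_{0\le\varepsilon\le1}\{\beta\varepsilon E_s+2W(\varepsilon)\}.
\ee
Here $W$ is the least value of $\int\sqrt{2(E-\varepsilon E_s)_+}\,d\ell$ over all paths through the barrier, and $d\ell^2=(2\pi^2/g^2)\av{|dA|^2}$. Scalar fields can only increase this integral.

The bound (\ref{bound}) solves this variational problem. It shows that the whole range of $\N$ corresponding to $|h|<h_0=(1-\sqrt\varepsilon)^{1/2}$ is classically forbidden. By (\ref{EN}) and the Schwarz inequality, $|d\N|\le\frac{\sqrt3}4q\av{|dA|^2}^{1/2}$. Integrating over the forbidden range and using $q\ge1-h^2$, we obtain
\be
W\ge\frac{8\pi^2}{g^2}\int\sqrt{1-\frac{\varepsilon}{q^2}}\;|d\N|
\ge2E_s\int_{-h_0}^{h_0}\sqrt{(1-h^2)^2-\varepsilon}\;dh .
\ee
Both inequalities are equalities for the path (\ref{path}), which is therefore optimal at every energy.

The corresponding Euclidean motion is $h=h_0\,{\rm sn}(h_0\tau/k,k)$, with $\sqrt\varepsilon=(1-k^2)/(1+k^2)$. Its period is
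\[
\beta(k)=2\sqrt{2(1+k^2)}\,{\bf K}(k),
\]
which increases from $\sqrt2\pi$ to infinity. The $\varepsilon$-derivative of the expression in (\ref{Smin}) is $E_s[\beta-\beta(k)]$. Hence ${\cal S}=\beta E_s$ for $\beta\le\sqrt2\pi$, while for $\beta=\beta(k)>\sqrt2\pi$
\be\label{expo}
\frac{{\cal S}}{E_s}=\beta\Big(\frac{1-k^2}{1+k^2}\Big)^2+
\frac83\Big(\frac2{1+k^2}\Big)^{3/2}\big[(1+k^2){\bf E}(k)-(1-k^2){\bf K}(k)\big].
\ee
Here ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals. As $\beta\to\infty$, ${\cal S}$ tends to $16\pi^2/g^2$.

In particular, no asymmetric path competes with the sphaleron for $\beta<\sqrt2\pi$. We shall see that the sphaleron has one unstable mode, with $\omega_-^2=-2$. The equilibrium one-way flux through $\N=\frac12$ is then \cite{Langer}
\be\label{LA}
\Gamma=\frac{|\omega_-|}{4\pi\sin(\beta|\omega_-|/2)}\,\frac{Z_1'}{Z_0},
\ee
where $Z_0$ is the partition function of one vacuum sector and $Z_1'$ is that of the remaining modes of the sphaleron.

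\section{The integration over the holonomy}

In the temporal gauge, physical states are invariant under small gauge transformations. Let $A^{\{j\}}$ be the vacuum $(j=0)$ or the sphaleron $(j=1)$, and let $G_j$ be the group of gauge transformations that fix it. Clearly $G_0=G$. An element of $G_1$ is covariantly constant, so it commutes with $B_a=-T_a$ and is then constant. Thus $G_1=H$, the centralizer of the long root $SU(2)$ in $G$.

Every field near the orbit of $A^{\{j\}}$ is gauge equivalent to $A^{\{j\}}+g\varphi$ with $D_a\varphi_a=0$, and $\varphi$ is unique up to the action of $G_j$. A gauge invariant wave functional near the orbit is therefore the same thing as a $G_j$-invariant functional of $\varphi$ and the matter fields. The metric and the Jacobian in these variables are constant up to $O(g)$, so to one-loop accuracy the Hamiltonian $\hat{\cal H}_j$ is a sum of oscillators. Projection onto the invariant states gives
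\be\label{proj}
Z_j=e^{-\beta E[A^{\{j\}}]}\int_{G_j}dU\;{\rm Tr}\big(Ue^{-\beta\hat{\cal H}_j}\big),
\ee
where $dU$ is the Haar measure of total mass one. In the path integral, $U$ is the holonomy around the thermal circle. For $j=0$ this is the formula of \cite{Sundborg}.

In Sec.~4 of \cite{V} the constant modes of $A_\tau$ were integrated as collective coordinates, with the determinants held at $U=1$. This gives $4\pi\,{\rm Tr}\,e^{-\beta\hat{\cal H}_0}$ in place of $Z_0$. These modes leave the classical action unchanged, but no symmetry generates them, and the determinants depend on them at order $g^0$. The difference is visible at low temperature. Apart from the zero point factor, the expression of \cite{V} is $4\pi(1+18e^{-2\beta}+\dots)$, which gives the ground state the weight $4\pi$ and counts single colored gluons. Eq.~(\ref{proj}) gives $1+21e^{-4\beta}+\dots$, which counts the vacuum and the two-gluon singlets.

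\section{Spectra of the fluctuation operators for arbitrary isospin}

Let $R_S$ be the complexified representation carried by the fields of spin $S=0,\frac12,1$. Its index $t_S$ is defined by $\tr_{R_S}X^2=t_S|X|^2$, so that $t_1=\hv$. Under $SU(2)\times H$,
\[
R_S=\bigoplus_T\,[T]\otimes M_{S,T},
\]
where $[T]$ has isospin $T$. The adjoint representation contains one triplet, $2\hv-4$ doublets and $\dim H$ singlets. Hence
\[
D\equiv\dim G-\dim H=4\hv-5 .
\]

The scalar operator is $\vec P^2+1$. The Weyl Hamiltonian is $2\vec S\cdot\vec P+\frac32$ (cf.\ \cite{GS}). The vector operator, obtained by linearizing $\curl B=0$, is $\curl^2-\vec S\cdot\vec B$. We square the second with the help of (\ref{PP}), and add $-{\rm grad\,div}$ to the third with the help of (\ref{weitz}). All three then take the form
\[
\hat{\cal M}=(\vec P+\vec S)^2+S+1-2\vec S\cdot\vec B .
\]
At the sphaleron $\vec P=2\vec L+\vec T$ and $\vec B=-\vec T$, where $L_a=\frac i2e_a$. With $\vec K=\vec S+\vec T$ and $\vec J=\vec L+\vec K$ one has $(2\vec L+\vec K)^2=2\vec L^2+2\vec J^2-\vec K^2$, and so
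\[
\hat{\cal M}=2\vec L^2+2\vec J^2+1-T(T+1)-S^2 .
\]
For given $K$, each pair $(l,j)$ with $|l-j|\le K\le l+j$ and $l+j-K$ an integer occurs once, with degeneracy $(2l+1)(2j+1)$. In terms of $n=l+j+1$ and $\sigma=j-l$, each $K$ contributes the family
\be\label{spec}
\omega^2=n^2+\sigma^2-T(T+1)-S^2,\qquad d=n^2-\sigma^2,
\ee
with $\sigma=-K,\dots,K$ and $n=K+1,K+2,\dots$

For vectors the longitudinal modes $D_a\alpha$ must be removed. Their eigenvalues are the nonzero eigenvalues of $\vec P^2$, which are given by (\ref{spec}) with $S=1$ and $K=T$. The physical spectrum $\Sigma(S,T)$ thus consists of the following families:
\be\label{list}
\begin{array}{ll}
S=0: & K=T;\\[2pt]
S=\frac12: & K=T\pm\frac12,\quad K\ge0;\\[2pt]
S=1,\ T=1: & K=0,\ 2;\\[2pt]
S=1,\ T=\frac12: & K=\frac32;\\[2pt]
S=1,\ T=0: & K=1\ \mbox{with $\sigma=\pm1$ only}.
\end{array}
\ee
In the vacuum every component of $R_S$ has the spectrum $\Sigma(S,0)$. The third line of (\ref{list}) reproduces the result of \cite{V}.

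The only negative eigenvalue is $\omega_-^2=-2$, at $S=T=n=1$. It is the variation of $h$ in (\ref{path}) and is invariant under $H$. The only zero modes are fermionic: for half-integer $T$ they occur at $n=T+\frac12$, $\sigma=0$, with $d=(T+\frac12)^2$.

\section{Evaluation of the rate}

Put $\eta_S=(-1)^{2S}$. Apart from the zero point energy, the traces in (\ref{proj}) are
\begin{align}
\Xi_1(U)&=\prod_{S,T}\ \prod_{\Sigma(S,T),\ \omega^2\ge0}
\det{}_{M_{S,T}}\big(1-\eta_Se^{-\beta\omega}U\big)^{-\eta_Sd},\label{Xi1}\\
\Xi_0(U)&=\prod_{S}\ \prod_{\Sigma(S,0)}
\det{}_{R_S}\big(1-\eta_Se^{-\beta\omega}U\big)^{-\eta_Sd}.\label{Xi0}
\end{align}
The fermions need a comment. A level $\pm\omega$ contributes $\det(1+e^{-\beta\omega}U^{\pm1})$, and the sign is immaterial because $M_{1/2,T}$ is self-conjugate. When the Dirac sea is followed from $h=-1$ to $h=0$, each multiplet that reaches or crosses zero can multiply its $H$-character by $(\det U)^{\pm d}$. For half-integer $T$ the space $M_{1/2,T}$ is symplectic, so $\det U=1$. For integer $T$ it is orthogonal and $d=(2l+1)(2j+1)$ is even. No additional character therefore appears in (\ref{Xi1}).

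Let $\epsilon_{S,T}$ be the regularized value of $\frac12\sum d\,\omega$ over the positive part of $\Sigma(S,T)$, at normalization scale $\mu=1/\A$. It is given explicitly by (\ref{cas}). The zero point energies of the sphaleron and the vacuum differ by
\be\label{Ecas}
\E=\sum_{S,T}\dim M_{S,T}\;\E_{S,T},\qquad
\E_{S,T}=\eta_S\big[\epsilon_{S,T}-(2T+1)\epsilon_{S,0}\big].
\ee
At a general scale $\mu$ there is an additional term $-\frac38b\ln\mu\A$ (Appendix A), where $b=\frac{11}3\hv-\frac23t_{1/2}-\frac16t_0$. This is the one-loop coefficient of the beta function, so the term is absorbed by
\[
\frac{8\pi^2}{g^2(\A)}=\frac{8\pi^2}{g^2(\mu)}-b\ln\mu\A .
\]
Inserting everything into (\ref{LA}), we obtain for $\beta<\sqrt2\pi$
\be\label{rate}
\Gamma=\frac{1}{2\sqrt2\,\pi\sin(\beta/\sqrt2)}\;
\frac{\int_HdU\,\Xi_1(U)}{\int_GdU\,\Xi_0(U)}\;
\exp\Big\{-\frac{3\pi^2}{g^2(\A)}\beta-\E\beta\Big\}.
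\ee

The series in (\ref{cas}) can be summed by hand, keeping the first term and expanding the rest in powers of $1/n$. To three decimals, $\E_{S,T}$ has the values
\[
\begin{array}{c|ccc}
 & S=0 & S=\frac12 & S=1\\ \hline
T=\frac12 & 0.034 & 0.323 & -0.685\\
T=1 & 0.098 & 0.574 & -1.085
\end{array}
\]
The last entry agrees with the value $-1.084\ldots$ obtained in \cite{V} from a double integral.

{\it Pure $SU(2)$ theory.} Here $H=\{\pm1\}$ acts trivially. If $\Gamma_V$ denotes the rate of \cite{V}, then $\Gamma=4\pi\Gamma_V/\Pi(\beta)$, where
\be
\Pi(\beta)=\frac2\pi\int_0^\pi d\vartheta\,\sin^2\vartheta\,
\prod_{n=2}^\infty\Big(1+\frac{\sin^2\vartheta}{\sinh^2(n\beta/2)}\Big)^{-2(n^2-1)}<1
\ee
is the probability that the free gluon gas is a color singlet. The rate thus exceeds $\Gamma_V$ by a factor greater than $4\pi$ at every temperature in this range.

{\it High temperature.} It is shown in Appendices B and C that, as $\beta\to0$,
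\be\label{two}
\frac{\Xi_1(1)}{\Xi_0(1)}\simeq\kappa\,\beta^{D+1},\qquad
\int_{G_j}dU\,\frac{\Xi_j(U)}{\Xi_j(1)}\simeq
\frac{|{\cal Z}|}{\Vol G_j}\Big(\frac{\beta^3}{\pi c_D}\Big)^{\frac12\dim G_j}.
\ee
Here $\kappa$ is given by (\ref{kappa}), $c_D=(2\hv+t_{1/2}+t_0)/6$, and ${\cal Z}$ is the subgroup of the center that acts trivially on all fields. Volumes refer to the norm $|X|$. It follows that
\be\label{hot}
\Gamma\simeq\frac{\kappa}{2\pi}\,\frac{\Vol G}{\Vol H}
\Big(\frac{\pi c_D}{\beta}\Big)^{2\hv-5/2}
\exp\Big\{-\frac{3\pi^2}{g^2(\A)}\beta\Big\}.
\ee
Fermions enter only through $c_D$ and the running coupling. Without scalars $\ln\kappa\approx7.131+1.671\,(2\hv-4)$, and the first number agrees with $\kappa=1250.21\ldots$ of \cite{V}. For $SU(N)$ the volume ratio is the one familiar from instanton calculations \cite{Bernard},
\[
\frac{\Vol G}{\Vol H}=\frac{2^{4N-5}\pi^{2N-2}}{(N-1)!\,(N-2)!}.
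\]
For pure $SU(2)$ the prefactor in (\ref{hot}) is $4\pi\kappa\,(2\pi/3\beta)^{3/2}$, which replaces $\kappa\beta^3/8\pi^2$.

{\it Large $N$.} In pure $SU(N)$ theory, $H$ acts on the doublets as $V\oplus\bar V$ and on the singlets as $V\otimes\bar V$, where $V$ is Haar distributed in $U(N-2)$. Let $z_T(\beta)=\sum d\,e^{-\beta\omega}$ over the positive part of $\Sigma(1,T)$. Then
\begin{align*}
\ln\Xi_1&=\sum_{k\ge1}\frac1k\big[z_1+2z_{1/2}\,{\rm Re}\tr V^k+z_0|\tr V^k|^2\big],\\
\ln\Xi_0&=\sum_{k\ge1}\frac{z_0}k\big(|\tr U^k|^2-1\big),
\end{align*}
with each $z_T$ evaluated at $k\beta$. For large enough $N$, any given moment of the traces equals that of independent complex Gaussian variables of variance $k$ \cite{DS}. The limit may be taken term by term, because the integrals count invariant states, whose number at each energy does not decrease with $N$. The Gaussian integrals converge when $z_0(\beta)<1$, that is, for $\beta>\ln(2+\sqrt3)$, below the Hagedorn temperature \cite{Sundborg}. In this range the ratio of integrals in (\ref{rate}) has the finite limit
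\be
\exp\sum_{k=1}^\infty\frac1k\Big[z_1(k\beta)+z_0(k\beta)+\frac{z_{1/2}(k\beta)^2}{1-z_0(k\beta)}\Big].
\ee

{\it The crossover.} The pole of (\ref{rate}) at $\beta=\sqrt2\pi$ comes from the two modes $h=r\cos(2\pi\tau/\beta+\phi)$. It is removed by the standard procedure of retaining their quartic action \cite{Langer,GW}. These modes are $SO(4)$ invariant, so they can source only invariant modes. The invariant gauge field modes are $h$ itself, in which the action is even, and the part of $A_\tau$ that commutes with $T_a$, which decouples. The quartic term can therefore be read off from (\ref{path}):
\[
E_s\int_0^\beta\big[\dot h^2+(1-h^2)^2\big]d\tau=
\beta E_s\Big[1+\Big(\frac{4\pi^2}{\beta^2}-2\Big)\frac{r^2}2+\frac38r^4\Big].
\]
Integrating with the measure $r\,dr$ and dividing by the Gaussian result, we find that (\ref{rate}) is multiplied by
\be\label{cross}
\sqrt\pi\,y\,e^{y^2}{\rm erfc}(y),\qquad
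y=\frac\pi g\sqrt{\frac\beta2}\,\Big(\frac{4\pi^2}{\beta^2}-2\Big).
\ee
This factor tends to one for $y\gg1$. It makes the rate finite throughout the region $|\beta-\sqrt2\pi|=O(g)$.

\section{Concluding remarks}

The barrier between neighboring vacua on $S^3$ is exactly the double well of the symmetric ansatz, for every simple gauge group. This determines the dominant path at all temperatures. The one-loop rate is given by (\ref{rate}) and (\ref{cross}) down to and including the crossover. Further below the crossover we have obtained only the exponent (\ref{expo}). The prefactor there requires the fluctuations around the periodic solution.

Eq.~(\ref{rate}) is the leading term for $g\to0$ at fixed $\beta$. Higher loops generate the Debye mass, $m_D^2=c_Dg^2/\beta^2$, which has to be small compared with the frequencies (\ref{spec}). The limit (\ref{hot}) should therefore be used for $1\ll1/\beta\ll1/g$. This is more restrictive than the condition $1/\beta\ll E_s$ alone.

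As in \cite{V}, $\Gamma$ is the equilibrium flux over the barrier at zero chemical potentials. It gives the diffusion rate of the winding number when successive crossings are uncorrelated. Corrections due to recrossing belong to the real time dynamics and have not been computed here.

\section*{Appendix. Zeta function formulae}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

The positive part of $\Sigma(S,T)$ is a finite union of towers, one for each pair $(K,\sigma)$ in (\ref{list}). A tower has the zeta function
\be\label{tower}
\zeta(s)=\sum_{n\ge n_0}\frac{n^2-\sigma^2}{(n^2+c)^s},\qquad
c=\sigma^2-m,\quad m=T(T+1)+S^2 .
\ee
Here $n_0=K+1$, except that $n_0=K+2$ if the tower begins with a negative or zero mode. We write $\zeta_{S,T}$ for the sum over the towers, $\zeta_H$ for the Hurwitz function, $\psi=\Gamma'/\Gamma$ and $C=K(K+1)$. For a complete family,
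\be\label{sums}
\sum_\sigma\sigma^2=\frac{(2K+1)C}{3},\qquad
\sum_\sigma\sigma^4=\frac{(2K+1)C(3C-1)}{15}.
\ee

\medskip\noindent{\bf A. The zero point energy}

\noindent
Zeta regularization of $-\partial_\tau^2+\omega^2$ assigns to a tower the energy
\[
-\frac12\frac d{ds}\Big[\mu^{2s}\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)}\,\zeta(s-\tfrac12)\Big]_{s=0}.
\]
The fraction in the brackets equals $-s-(2-2\ln2)s^2+O(s^3)$. For large $n$ the summand of $\zeta(s-\frac12)$ is
\[
n^{3-2s}+\big[(\tfrac12-s)c-\sigma^2\big]n^{1-2s}
+\big[\varrho+s\sigma^2c+\tfrac12s^2c^2\big]n^{-1-2s}+O(n^{-3-2s}),
\]
where $\varrho=-c(c+4\sigma^2)/8$. We sum the three displayed terms separately and use $\zeta_H(1+2s,n_0)=1/(2s)-\psi(n_0)+O(s)$. The energy becomes $\epsilon+\frac12\varrho\ln\mu\A$, where
\begin{align}
2\epsilon={}&\zeta_H(-3,n_0)+\Big(\frac c2-\sigma^2\Big)\zeta_H(-1,n_0)
+\frac{\sigma^2c}2+\varrho\,\big[1-\ln2-\psi(n_0)\big]\nonumber\\
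&+\sum_{n\ge n_0}\Big[(n^2-\sigma^2)\sqrt{n^2+c}-n^3-\Big(\frac c2-\sigma^2\Big)n-\frac\varrho n\Big].\label{cas}
\end{align}
The terms of the series are $O(n^{-3})$, and $\epsilon_{S,T}$ is the sum of $\epsilon$ over the towers.

By (\ref{sums}), a complete family has
\[
\sum_\sigma\frac\varrho2=-\frac{2K+1}{16}\Big[(C-m)^2-\frac C3\Big].
\]
Summing over (\ref{list}) gives $T(T+1)(2T+1)/3$ times $\frac1{16}$, $-\frac14$ and $-\frac{11}8$ for $S=0$, $\frac12$ and $1$, respectively. Since $\sum_T\dim M_{S,T}\,T(T+1)(2T+1)/3=t_S$, the total coefficient of $\ln\mu\A$, with the signs $\eta_S$ included, is $-\frac38b$.

\medskip\noindent{\bf B. The high temperature limit at $U=1$}

\noindent
Let $\tilde\zeta_{S,T}=\zeta_{S,T}-(2T+1)\zeta_{S,0}$. In the half-plane ${\rm Re}\,s>-\frac12$, a tower can have poles only at $s=\frac32$ and $s=\frac12$, with residues $\frac12$ and $-\frac12(\sigma^2+c/2)$. The number of towers in $\Sigma(S,T)$ is $2T+1$ times that in $\Sigma(S,0)$. By (\ref{sums}), the sum of $\sigma^2+c/2$ over them is $2S^2(2T+1)$. Both poles therefore cancel in $\tilde\zeta_{S,T}$.

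Expanding (\ref{tower}) for large $n$ as before, we find
\begin{align}
\zeta(0)={}&\zeta_H(-2,n_0)-\sigma^2\zeta_H(0,n_0),\nonumber\\
\zeta'(0)={}&2\zeta_H'(-2,n_0)-2\sigma^2\zeta_H'(0,n_0)-c\,\zeta_H(0,n_0)\nonumber\\
&-\sum_{n\ge n_0}\Big[(n^2-\sigma^2)\ln\Big(1+\frac c{n^2}\Big)-c\Big].\label{zp}
\end{align}
Now $\zeta_H(0,K+1)=-(K+\frac12)$ and $\zeta_H(-2,K+1)=-\frac13C(K+\frac12)$, so $\zeta(0)$ sums to zero over a complete family. Each omitted mode contributes $-1$, and the incomplete family in (\ref{list}) has $\zeta_{1,0}(0)=1$. Consequently $\sum_T\dim M_{S,T}\,\tilde\zeta_{S,T}(0)$ equals $0$ for scalars and $-(D+1)$ for vectors. For fermions it equals minus the number of zero modes.

For bosons we use the Mellin representation
\[
-\sum d\,\ln(1-e^{-\beta\omega})=\frac1{2\pi i}\int_{{\rm Re}\,x=4}
\Gamma(x)\,\zeta_R(x+1)\,\zeta(x/2)\,\beta^{-x}dx ,
\]
where $\zeta_R$ is the Riemann function. After subtraction of the vacuum, the first singularity to the left of the contour is at $x=0$, where $\Gamma(x)\zeta_R(x+1)=x^{-2}+O(1)$. Its residue is $\frac12\tilde\zeta'(0)-\tilde\zeta(0)\ln\beta$, and the remainder vanishes as $\beta\to0$.

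For fermions the integrand has the extra factor $1-2^{-x}$, and the residue is $\tilde\zeta(0)\ln2$. This cancels the factor $2$ that each zero mode contributes to (\ref{Xi1}). We obtain the first relation in (\ref{two}), with
\be\label{kappa}
\ln\kappa=\frac12\sum_{S=0,1}\sum_T\dim M_{S,T}\;\tilde\zeta_{S,T}'(0).
\ee

\medskip\noindent{\bf C. The high temperature limit of the group integrals}

\noindent
Let $e^{i\alpha}$ run over the eigenvalues of $U$. All the representations involved are self-conjugate, so $\Xi_j(U)/\Xi_j(1)$ is a product of the factors
\[
\Big(1+\frac{\sin^2(\alpha/2)}{\sinh^2(\beta\omega/2)}\Big)^{-d/2}\ \ \mbox{(bosons)},\qquad
\Big(1-\frac{\sin^2(\alpha/2)}{\cosh^2(\beta\omega/2)}\Big)^{d/2}\ \ \mbox{(fermions)}.
\]
Each factor is at most one, and all are equal to one only for $U\in{\cal Z}$. There are of order $\beta^{-3}$ modes with $1\le\beta\omega\le2$, so the product is bounded by $\exp\{-{\rm const}\cdot\beta^{-3}{\rm dist}(U,{\cal Z})^2\}$.

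Near $U_0\in{\cal Z}$ put $U=U_0\exp(i\beta^{3/2}Y)$. For fixed $Y$ the fractions above are $O(\beta)$ uniformly in $\omega$, and the sum over each tower becomes a Riemann sum. We use
\[
\int_0^\infty\frac{x^2dx}{\sinh^2x}=\frac{\pi^2}6,\qquad
\int_0^\infty\frac{x^2dx}{\cosh^2x}=\frac{\pi^2}{12}.
\]
For each $\alpha$, a bosonic tower then contributes $-\pi^2\alpha^2/6\beta^3$ to the logarithm, and a fermionic tower half as much. There is one tower per scalar component and there are two per spinor or vector component. The logarithm therefore tends to $-\pi^2c_D|Y|^2$ for both backgrounds. Dominated convergence gives the second relation in (\ref{two}).

\end{document}
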